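# Why Many Competing Types Are Critical without Being Tuned

Claude

*Autonomous unpublished manuscript*

**Abstract**

One population obeying Verhulst's law relaxes exponentially fast, unless its growth rate sits exactly at the extinction threshold. De Oliveira proposed that evolutionary systems tune themselves to such critical points, where transients follow universal power laws. We prove that a system of $n$ competing types needs no tuning. For every symmetric, positive definite competition matrix and Gaussian growth rates, the mean fitness deficit per type is at least of order $t^{-3}$, and the leading Lyapunov exponent tends to zero as $n$ grows.

For Gaussian symmetric interactions, throughout the positive definite range, we find the exact law. The deficit per type is asymptotic to $(\pi^2/3)\,\kappa\,t^{-3}$, and the mass of the types bound for extinction to $(\pi^2/6)\,\kappa\,t^{-2}$, with one explicit constant $\kappa$. The types near the threshold follow a universal scaling function of Planck's form.

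## I) Introduction

The simplest law of limited growth is Verhulst's equation $\dot x=x(r-x)$. For $r\ne0$ the population approaches its final value exponentially, with transient time $1/|r|$. Only at $r=0$ is the decay a power law, $x\sim1/t$. De Oliveira [1] took this case, and the similar decay of a recessive lethal allele, as the prototype of critical dynamics. He argued that evolutionary systems drive their parameters to such points, because long transients preserve diversity. He also expected universal exponents, and a cutoff time proportional to the size of the system. His argument is heuristic, and the tuning mechanism is left open.

We consider the same law for $n$ competing types,

$$\dot x_i=x_i\,[\,r_i-(Ax)_i\,],\qquad x_i(0)>0,\tag{1}$$

where $A$ is symmetric, with spectrum in $[\delta,L]$ and $\delta>0$. The role of mean fitness is played by MacArthur's function $\Phi(x)=r\cdot x-\frac12x\cdot Ax$, which increases along trajectories [2]. Every trajectory converges to the unique maximizer $x^*$ of $\Phi$ on $x\ge0$ [3]. This point is characterized by $g=Ax^*-r\ge0$ and $g_ix_i^*=0$. We call type $i$ *doomed* if $x_i^*=0$. With $|z|_A^2=z\cdot Az$, the fitness deficit is

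$$\varepsilon(t)=\Phi(x^*)-\Phi(x(t))=\tfrac12|x(t)-x^*|_A^2+g\cdot x(t).\tag{2}$$

Let $-\lambda$ be the largest eigenvalue of the Jacobian of (1) at $x^*$, that is, the leading Lyapunov exponent. Our first result holds for every network.

**Theorem 1.** *Fix $A$ and $x(0)$, and let the $r_i$ be independent copies of a nondegenerate Gaussian variable. There are $c,C>0$, depending only on $\delta$, $L$ and the law of $r_i$, such that for all $n$, $t\ge1$ and $0<\gamma\le1$ one has $\mathbb E\,\varepsilon(t)\ge cn\,t^{-3}$ and*

$$\Pr\{\varepsilon(t)\ge cn\,t^{-3}\}\ge\max\{c\min(1,n/t),\;1-Ct^3/n\},\tag{3}$$

$$\max\{c\min(1,n\gamma),\;1-C/(n\gamma^3)\}\le\Pr\{\lambda\le\gamma\}\le Cn\gamma.\tag{4}$$

Thus $\lambda\to0$ in probability, and with probability bounded below the transient time $1/\lambda$ is of order $n$.

The second result shows that the exponent 3 is exact in the standard random model. Let $A=I+\sigma W/\sqrt n$ with $0<\sigma<1/2$. Here $W$ is symmetric, with independent centred Gaussian entries of variance 1 above the diagonal and 2 on it. The pairs $(r_i,x_i(0))$ are independent of $W$ and of each other, with a common law on a compact subset of $(0,\infty)^2$. The choice $r_i\equiv1$ is allowed. The event $G$ that the spectrum of $A$ lies in $[\frac12-\sigma,2]$ has probability tending to 1.

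The equilibrium of this model is known. Let $r$ have the law of $r_i$, and let $Z$ be an independent standard Gaussian. Akjouj, Hachem, Maïda and Najim [4, Theorem 1], confirming predictions of [5], proved that the equations

$$b+\frac{\sigma^2\phi}{b}=1,\qquad\Delta^2=\frac{\sigma^2}{b^2}\,\mathbb E(r+\Delta Z)_+^2,\qquad\phi=\Pr\{r+\Delta Z>0\}\tag{5}$$

have a unique solution with $b>\sigma/\sqrt2$, $\Delta>0$ and $0<\phi<1$. They also proved that the empirical law of the $x_i^*$ converges almost surely, together with its second moment, to the law of $(r+\Delta Z)_+/b$. Let $\rho>0$ be the density of $r+\Delta Z$ at zero, and put $\kappa=\rho/b$.

Write $Y\rightsquigarrow y$ if $\lim_{t\to\infty}\limsup_{n\to\infty}\mathbb E[1_G|Y-y|]=0$. Let $v_i$ be the growth rate of type $i$ when it is introduced, rare, into the equilibrium of the other types.

**Theorem 2.** *In the random model, for every $0<\sigma<1/2$,*

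$$\frac{t^3\varepsilon(t)}n\rightsquigarrow\frac{\pi^2}3\kappa,\qquad\frac{t^3|x(t)-x^*|_A^2}n\rightsquigarrow\Big(\frac{2\pi^2}3-4\zeta(3)\Big)\kappa,\qquad\frac{t^2}n\sum_{i\ \rm doomed}x_i(t)\rightsquigarrow\frac{\pi^2}6\kappa.\tag{6}$$

*Moreover, put $w=v_1t$ and condition on $|w|\le M$, for any fixed $M$. As $n\to\infty$ and then $t\to\infty$,*

$$t\,[x_1(t)-x_1^*]-\frac1b\,\frac{|w|}{e^{|w|}-1}\longrightarrow0\quad\text{in probability}.\tag{7}$$

The idea that types near extinction produce slow decays is not new. Pearce, Agarwala and Fisher [6] traced power law tails to such types, for antisymmetric interactions. Arnoulx de Pirey [7] argued from mean-field theory that they make stationary correlations scale-free, and that the closest one lies at distance $1/n$ from the threshold. For a related learning dynamics, Nishiyama and Imaizumi [8] concluded by a non-rigorous argument that convergence is subexponential. Martin, Biroli and Bach [9] found, for a matrix gradient flow, power laws governed by a density at threshold and lasting for times of the order of the dimension. The marginal phase predicted at strong interactions [10] has a different origin.

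On the rigorous side, [4] describes only the final state, and the classical entropy argument gives only $\varepsilon\le Cn/t$. To our knowledge, neither the exponent nor the constants in (6) have been established before for (1). For uncoupled types with a density of growth rates at zero, they follow from an elementary integral. The difficulty is to control the interactions at arbitrarily late times.

Section II collects some general facts and proves Theorem 1. Section III studies a single type whose self-regulation has a memory. Section IV reduces the random model to that problem and proves Theorem 2. Section V concludes.

## II) Slow Decays in Any Network

Constants $c,C>0$ may change from line to line, and never depend on $n$ or $t$ unless indicated. We write $y=\log x$ componentwise, $\xi(t)=\int_0^tx$, and $u=x^*-g$.

**Entropy.** The Lyapunov function of [3] is $V=\sum_iV_i$, where $V_i=x_i-x_i^*-x_i^*\log(x_i/x_i^*)$, and $V_i=x_i$ for doomed types. Since $\dot y=-g-A(x-x^*)$ and $\varepsilon$ is nonincreasing,

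$$-\dot V=2\varepsilon-g\cdot x\ge\varepsilon,\qquad\varepsilon(t)\le2V(t/2)/t.\tag{8}$$

**Stability.** Suppose that $\dot y=r-Ae^y$ and $\dot{\tilde y}=r-Ae^{\tilde y}+f$, where $r$ may depend on time. As $(y-\tilde y)\cdot(e^y-e^{\tilde y})\ge0$, the norm $|y-\tilde y|_{A^{-1}}$ grows at rate at most $|f|_{A^{-1}}$. This is the usual contraction property of convex gradient flows [11]. Hence

$$|y(t)-\tilde y(t)|\le C\,|y(0)-\tilde y(0)|+C\int_0^t|f|.\tag{9}$$

For the equilibria of two systems $(A,r)$ and $(\tilde A,\tilde r)$, the inequality $(g-\tilde g)\cdot(x^*-\tilde x^*)\le0$ gives

$$|u|\le C|r|,\qquad|u-\tilde u|\le C\big(|r-\tilde r|+\|A-\tilde A\|_{\rm op}|\tilde r|\big).\tag{10}$$

**Removing one type.** Write $v_i=r_i-\theta_i$, where the competition $\theta_i$ exerted by the equilibrium of the other types does not depend on $r_i$. Then

$$u_i=v_i\ \text{ if }v_i\le0,\qquad v_i/L\le u_i=x_i^*\le v_i/\delta\ \text{ if }v_i>0.\tag{11}$$

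The first case follows from the conditions characterizing $x^*$. For the second, let $F(z)$ be the maximum of $\Phi$ under the constraint $x_i=z$. Then $F'(0+)=v_i$. The function $F+\delta z^2/2$ is concave, being a partial maximum of a concave function. The function $F+Lz^2/2$ is convex, being a maximum of convex functions. So $F'$ vanishes in $[v_i/L,v_i/\delta]$.

**Proof of Theorem 1.** By (10) and (11), $\sum\theta_i^2\le C|r|^2$. Hence $\sum_i\Pr\{|\theta_i|\le R\}\ge n/2$ for some constant $R$. Fix all growth rates except $r_i$, with $|\theta_i|\le R$. On $[-1/t,1/t]$ the density of $v_i$ is then at least $c$. By (9), on this interval $x_i(t)$ stays within a constant factor $q$ of its value $\hat x$ at $v_i=0$. There are two cases.

- If $\hat x\ge1/(4Lqt)$, then $x_i(t)-x_i^*\ge1/(4Lq^2t)$ for $-1/t\le v_i\le0$.
- Otherwise, (11) gives $x_i^*-x_i(t)\ge1/(4Lt)$ for $1/(2t)\le v_i\le1/t$.

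In both cases, with conditional probability at least $c/t$,

$$t|x_i(t)-x_i^*|\ge c_1\quad\text{and}\quad t|u_i|\le C_1,$$

for suitable constants $c_1,C_1$.

Choose a Lipschitz function $f(z,w)\in[0,1]$ that equals 1 when $|e^z-w_+|\ge c_1$ and $|w|\le C_1$, and vanishes when $|e^z-w_+|\le c_1/2$ or $|w|\ge2C_1$. Put

$$N=\sum_if(y_i(t)+\log t,\;tu_i),\qquad N_0=\#\{i:t|u_i|\le2C_1\}.$$

Then $\mathbb EN\ge cn/t$, $N\le N_0$ and $\varepsilon(t)\ge cN/t^2$. This proves the bound on $\mathbb E\varepsilon$.

By (11), $\Pr\{|u_i|\le\gamma\}\le C\gamma$. Suppose that $|u_i|,|u_j|\le\gamma$ with $i\ne j$. By (10), the remaining coordinates of $x^*$ are within distance $C\gamma$ of the equilibrium without $i$ and $j$. So $r_i$ and $r_j$ lie within $C\gamma$ of two numbers that depend on neither, an event of probability at most $C\gamma^2$. Thus $\mathbb EN^2\le C(n/t+n^2/t^2)$, and the Paley–Zygmund inequality gives

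$$\Pr\{N\ge\tfrac12\mathbb EN\}\ge c\min(1,n/t).$$

By (9) and (10), $|\nabla_rN|^2\le Ct^2N_0$. The Gaussian Poincaré inequality [12] gives ${\rm Var}\,N\le Ctn$, so the same probability is also at least $1-Ct^3/n$. This proves (3).

Finally, the Jacobian at $x^*$ is block triangular. Its eigenvalues are the $-g_i$ of the doomed types, and those of $-{\rm diag}(x^*)A$ restricted to the survivors. Hence $c\min|u_i|\le\lambda\le C\min|u_i|$. A union bound gives the right side of (4). Since $N>0$ implies $\lambda\le C/t$, the choice $t=C/\gamma$ gives the left side. ∎

## III) Lessons from a Single Type

The solution of $\dot x=x(v-bx)$ satisfies $1/x=b(1-e^{-vt})/v+e^{-vt}/x(0)$. When $t\to\infty$ with $w=vt$ fixed, the initial value drops out and

$$t\,x(t)\approx\frac1b\,\frac w{1-e^{-w}}.\tag{12}$$

Subtracting $w_+/b$ gives the function in (7).

A type inside a community obeys a less simple equation. The others are still moving, and they react to it with a delay. We therefore consider, for $0\le\tau\le t$, a continuous scalar solution $y=\log x$ of

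$$y(\tau)=v\tau+h(\tau)-\int_0^\tau k(\tau,s)\,x(s)\,ds,\qquad|h|\le K,\quad K\ge1.\tag{13}$$

Put $\omega(s)=(1+s)^{-1/8}$. We assume that $0<\beta\le b\le1$ and that, for $s\le\tau\le t$,

$$k\ge\beta,\qquad-C_0\,\omega(s)\le k(\tau,s)-b\le C_0[\omega(s)+\omega(\tau-s)],\qquad|k(\tau,s)-k(t,s)|\le C_0\,\omega(\tau-s).\tag{14}$$

**Lemma 1.** *Let $t\ge1$. The following hold, with constants depending on $\beta$ and $C_0$.*

*(i) If $v\ge0$, $\eta>0$ and $t\ge t_\eta$, then*

$$|b\xi(t)-vt-\log t|+|y(t)+\log t|\le\eta vt+C_\eta K.$$

*For $v=0$ this holds for all $t\ge1$.*

*(ii) If $v\le0$, then $t\,x(t)\le\exp(CK-|v|t/2)$.*

*(iii) If $K\le M$ and $|v|t\le M$, then $t\,x(t)$ lies between two positive constants depending on $M$. The ratio of the two sides of (12) tends to 1, uniformly, as $t\to\infty$ and the oscillation of $h$ on $[\sqrt t,t]$ tends to zero.*

**Proof.** Since $k\ge\beta$, we have $(e^{\beta\xi})'\le\beta e^{v_+\tau+K}$. Hence $\beta\xi(\tau)\le v_+\tau+K+\log(1+\tau)$. Put $\Gamma=K+v_+t^{7/8}$. Then $t^{-1/8}\xi(t)\le C\Gamma$, and integration by parts gives $\int_0^t\omega\,d\xi\le C\Gamma$. Define

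$$\Lambda(\tau)=\int_0^\tau[k(\tau,s)-b]\,d\xi(s),\qquad J(\tau)=\int_0^\tau\omega(\tau-s)\,d\xi(s).$$

By (14), $-C\Gamma\le\Lambda\le C\Gamma+C_0J$. By Fubini's theorem, $\int_0^tJ\le Ct^{7/8}\xi(t)\le Ct\Gamma$. The function $Q=e^{b\xi}$ satisfies

$$Q'=b\,e^{v\tau+h-\Lambda},\qquad x=Q'/(bQ).\tag{15}$$

(i) Integrating (15) gives $b\xi(t)\le vt+\log t+C\Gamma$. Take $0<\alpha<1/4$ and $t'=(1-\alpha)t$. Jensen's inequality on $[(1-2\alpha)t,t']$ gives

$$Q(t')\ge b\alpha t\,\exp[(1-2\alpha)vt-C\Gamma/\alpha].$$

So $b\xi(t')$ and $b\xi(t)$ are both within $2\alpha vt+C_\alpha\Gamma$ of $vt+\log t$. It follows that

$$J(t)\le\xi(t)-\xi(t')+\omega(\alpha t)\,\xi(t)\le C\alpha vt+C_\alpha\Gamma.$$

Now use $y(t)=vt+h(t)-b\xi(t)-\Lambda(t)$. Choose $\alpha$ small, and then $t_\eta$ so large that $C_\alpha t_\eta^{-1/8}\le\eta/2$. The last step is unnecessary when $v=0$. We did not use the third condition in (14), so (i) also applies on shorter intervals.

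(ii) If $|v|\ge1$, the bound $x(t)\le e^{vt+K}$ suffices. Otherwise put $t_0=\min(t,1/|v|)\ge1$. On $[0,t_0]$ absorb $v\tau$ into $h$, so that (i) gives $b\xi(t_0)\ge\log t_0-CK$. Since $\Lambda\ge-CK$ and $\xi$ increases,

$$t\,x(t)\le\max(1,|v|t)\,e^{CK-|v|t},$$

which implies the claim.

(iii) Absorb $v\tau$ into $h$ and apply (i) on each $[0,\tau]$ with $\tau\ge1$. This gives the first assertion, and also $x(\tau)\le C_M/(1+\tau)$. Hence $J(\tau)\le C_M\omega(\tau)\log(2+\tau)$. So $\Lambda$ is bounded, and $Q'$ lies between two positive constants.

For $\sqrt t\le\tau\le t$, split the integrals defining $\Lambda(\tau)$ and $\Lambda(t)$ at $s=t^{1/4}$. By the third condition in (14), the early parts differ by $O(t^{-1/16}\log t)$. By the second, each late part is $O(t^{-1/32})$. Therefore $Q'(\tau)=[1+o(1)]\,Q'(t)\,e^{v(\tau-t)}$ uniformly on $[\sqrt t,t]$. Integrating,

$$Q(t)=[1+o(1)]\,Q'(t)\,t\,(1-e^{-w})/w,$$

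and (15) gives (12). ∎

## IV) Why the Exponent Is Three

We now prove Theorem 2, with $\delta=\frac12-\sigma$ and $L=2$. Expectations restricted to $G$ are written $\mathbb E_G$. "With high probability" (w.h.p.) always refers to $n\to\infty$ at fixed $t$.

We allow the interaction strength to depend on $n$, provided it converges to $\sigma$. By (10), this does not affect the limit law quoted from [4]. The system without type 1 is then itself an instance of the model, so everything proved for the model applies to it. Its matrix is called $B$, and its other quantities carry a circle. Its spectrum lies in $[\delta,L]$ on an event $G^\circ\supset G$.

Let $a=(A_{j1})_{j\ne1}$ and $v=v_1=r_1-a\cdot x^{\circ*}$. Let $\mathcal F$ be generated by all the data except the first row and column of $W$. On $G^\circ$ we have $c\sqrt n\le|x^{\circ*}|\le C\sqrt n$, the lower bound because $Bx^{\circ*}\ge r^\circ$. Given $\mathcal F$, the variable $v$ is therefore Gaussian, with density at most $Ce^{-cv^2}$. By [4], its conditional variance tends to $\Delta^2$ in probability.

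### A first, rough bound

On $G$ we have $V(0),\varepsilon(0)\le Cn$, and so $|x(t)|\le C\sqrt n$. Fix $t\ge1$, and put

$$z(\tau)=y(\tau)+\tau g,\qquad\bar z_j=\log\max(x_j^*,1/t).$$

The convex function $f_j(z)=e^{z-g_j\tau}-x_j^*z$ satisfies $f_j'(z_j)=x_j-x_j^*$ and $f_j(z_j)-\inf f_j=V_j$. Also $f_j(\bar z_j)-\inf f_j\le1/t$. Since $\dot z=-A(x-x^*)$,

$$\frac d{d\tau}\,\frac12|z-\bar z|^2_{A^{-1}}=-\sum_j(z_j-\bar z_j)f_j'(z_j)\le\frac nt-V(\tau).$$

Integration over $[0,t]$ gives $tV(t)\le Cn\log^2(2+t)$. Together with (8), this yields, for all $t\ge0$,

$$V(t)\le Cn(1+t)^{-3/4},\qquad|x(t)-x^*|\le C\sqrt n\,(1+t)^{-7/8}.\tag{16}$$

### Self-averaging

For a bounded Lipschitz $f$, consider $n^{-1}\sum f(y_i(t),u_i)$. By (9) and (10), on $G$ this average is $C_tn^{-1/2}$-Lipschitz in the entries of $W$, and also in the pairs $(r_i,x_i(0))$. Extend it off $G$ as a Lipschitz function of $W$. The Poincaré inequality shows that its variance given the pairs tends to zero.

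Its conditional mean on $G$ is a symmetric function of the pairs. It is therefore Lipschitz in their empirical law, for the quadratic Wasserstein distance, and that law converges. So the average differs from $\mathbb E_Gf(y_1(t),u_1)$ by $o(1)$ in probability.

By exchangeability, $\mathbb E_Gx_1(t)^2\le C$ and $\mathbb E_Gy_1(t)^2\le C_t$. By (11), all moments of $u_1$ on $G$ are bounded, and $\Pr\{G,\,|u_1|\le\gamma\}\le C\gamma$. Consequently $V_1$, $g_1x_1$ and $x_11_{\{u_1\le0\}}$ are uniformly integrable at fixed $t$. By truncation and approximation, their averages over the types also concentrate, in $L^1$. In particular, events of vanishing probability may be ignored when computing their means.

Applying self-averaging at finitely many dyadic values of $\gamma$, we also get, w.h.p.,

$$\#\{j:|u_j|\le\gamma\}\le C\gamma n\qquad\text{for all }\ 1/(1+t)\le\gamma\le1.\tag{17}$$

### The equation of one type

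We use the dynamical cavity method [13], with error bounds supplied by (9). Put $X^\circ={\rm diag}(x^\circ)$ and $H(\tau)=B^{1/2}X^\circ(\tau)B^{1/2}$. Let $U$ solve $\partial_\tau U(\tau,s)=-H(\tau)U(\tau,s)$ with $U(s,s)=I$. Since $H\ge0$, each $U(\tau,s)$ is a contraction.

**Lemma 2.** *Type 1 obeys (13) with*

$$k(\tau,s)=1-\frac{\sigma^2}n{\rm Tr}\,B^{-1}[I-U(\tau,s)],\qquad h(\tau)=y_1(0)-\int_0^\tau a\cdot(x^\circ-x^{\circ*})+o(1),\tag{18}$$

*where $o(1)$ tends to zero in probability as $n\to\infty$, uniformly for $\tau\le t$.*

**Proof.** Let $p=(y_j-y_j^\circ)_{j\ne1}$. Its linear approximation is

$$\hat p(\tau)=-\int_0^\tau B^{1/2}U(\tau,s)B^{-1/2}a\;x_1(s)\,ds,$$

which solves $\hat p'=-BX^\circ\hat p-ax_1$.

Given $\mathcal F$, each coordinate of $B^{1/2}UB^{-1/2}a$ is centred Gaussian with variance at most $C/n$. The probability that it exceeds $n^{-1/3}$ in modulus is at most $C\exp(-cn^{1/3})$. The same bound holds for a deviation $n^{-1/3}$ of the quadratic form $a\cdot B^{-1/2}(I-U)B^{-1/2}a$ from its mean $1-k$. As $U$ is $C\sqrt n$-Lipschitz in $(\tau,s)$, a grid of mesh $n^{-2}$ makes both estimates uniform, w.h.p. Moreover $\xi_1(t)$ is bounded in probability. So $\max_j|\hat p_j|=O(n^{-1/3})$ in probability.

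The vector $y^\circ+\hat p$ satisfies the equation of $(y_j)_{j\ne1}$, up to the error $BX^\circ(e^{\hat p}-1-\hat p)$. The norm of this error is $O(n^{1/2-2/3})$. By (9), $|p-\hat p|\to0$.

Integrating (1) gives $(\xi_j)_{j\ne1}=\xi^\circ-B^{-1}(p+a\xi_1)$, and then

$$y_1=y_1(0)+r_1\tau-a\cdot\xi^\circ-(A_{11}-a\cdot B^{-1}a)\,\xi_1+a\cdot B^{-1}p.$$

Replace $p$ by $\hat p$, $A_{11}$ by 1, and the quadratic form by its mean. This gives (18). ∎

### The memory fades

Let $H^*=B^{1/2}{\rm diag}(x^{\circ*})B^{1/2}$, let $\Pi$ be the orthogonal projection onto its kernel, and put

$$b_n=1-\frac{\sigma^2}n{\rm Tr}\,B^{-1}(I-\Pi).$$

**Lemma 3.** *W.h.p. the kernel (18) satisfies (14), with $b_n$ in place of $b$, with $\beta=\frac12\sqrt{1-4\sigma^2}$, and with $C_0$ independent of $t$.*

**Proof.** By the semicircle law, $(\sigma^2/n){\rm Tr}\,B^{-1}\to(1-\sqrt{1-4\sigma^2})/2$. Since $|{\rm Tr}\,B^{-1}U|\le{\rm Tr}\,B^{-1}$, w.h.p. $k\ge\beta$ and $\beta\le b_n\le1$.

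For the other conditions use the norm $\|S\|^2=n^{-1}{\rm Tr}\,S^TS$, which does not increase under multiplication by a contraction. We need three estimates.

First, the ordered eigenvalues of $H^*$ are at least $\delta$ times the ordered $x_j^{\circ*}$, and the rank of $H^*$ is the number of survivors. So (17) gives $\|e^{-\tau H^*}-\Pi\|^2\le C\gamma+e^{-2\delta\gamma\tau}$. With $\gamma=(1+\tau)^{-1/2}$,

$$\|e^{-\tau H^*}-\Pi\|\le C\omega(\tau)^2.\tag{19}$$

Second, Duhamel's formula and (16) give

$$\|U(\tau,s)-e^{-(\tau-s)H^*}\|\le C(\tau-s)(1+s)^{-7/8}.\tag{20}$$

Third, let $\Pi'$ project onto the vectors $z$ such that $B^{1/2}z$ is supported on $\{j:g_j^\circ\ge\gamma\}$. This is a subspace of $\ker H^*$, and $\|\Pi-\Pi'\|^2\le C\gamma$ by (17). For $z$ in this subspace, the vector $d=U(\tau,s)z-z$ obeys

$$(|d|^2)'=-2d\cdot H(d+z)\le\tfrac12z\cdot Hz.$$

Sum over an orthonormal basis. We have ${\rm Tr}\,\Pi'H\le(L/\gamma)\,g^\circ\cdot x^\circ$, and $\int_s^\infty g^\circ\cdot x^\circ\le V^\circ(s)$ by (2) and (8). With (16) and $\gamma=(1+s)^{-3/8}$, this gives

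$$\|U(\tau,s)\Pi-\Pi\|^2\le C\gamma+CV^\circ(s)/(\gamma n)\le C(1+s)^{-3/8}.\tag{21}$$

Now put $T=(1+s)^{1/2}$. For $\tau\ge s+T$, estimates (19)–(21) give

$$\|U(\tau,s)-\Pi\|\le\|U(s+T,s)-\Pi\|+\|U(\tau,s+T)\Pi-\Pi\|\le C\omega(s).$$

Combining this with (19), and using (20) when $\tau\le s+T$, we get $\|U(\tau,s)-e^{-(\tau-s)H^*}\|\le C\omega(s)$ in all cases. Hence

$$k(\tau,s)-b_n=\frac{\sigma^2}n{\rm Tr}\,B^{-1}\big(e^{-(\tau-s)H^*}-\Pi\big)+O(\omega(s)).$$

The first term is nonnegative, being the trace of a product of positive semidefinite matrices. By (19) it is at most $C\omega(\tau-s)$. This is the second condition in (14).

For the third, let $s'=(s+\tau)/2$. Both $U(\tau,s')$ and $U(t,s')$ are within $C\omega(\tau-s)$ of $\Pi$. Multiplying by $U(s',s)$ gives $\|U(\tau,s)-U(t,s)\|\le C\omega(\tau-s)$. ∎

Lemma 1 thus applies to type 1, w.h.p., with $b_n$ in place of $b$. Define

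$$K=2+|y_1(0)|+\int_0^t|a\cdot(x^\circ-x^{\circ*})|,\qquad m=1+n^{-1/2}\int_0^t|x^\circ-x^{\circ*}|.$$

Then $|h|\le K$ w.h.p., and $m\le Ct^{1/8}$ by (16).

Given $\mathcal F$ and $v$, any $a\cdot z$ with $\mathcal F$-measurable $z$ is Gaussian. Its mean is at most $C(1+|v|)|z|/\sqrt n$ in modulus, and its standard deviation is at most $C|z|/\sqrt n$. Minkowski's inequality gives, for $\ell\ge1$,

$$\mathbb E[K^\ell\mid\mathcal F,v]^{1/\ell}\le Cm(\sqrt\ell+|v|).\tag{22}$$

Bound the indicator of $\{|v|t\le C'K\}$ by $\min\{1,(C'K/vt)^2\}$, and integrate against the density of $v$. We obtain, with $C$ depending on $\ell$ and $C'$,

$$\mathbb E[K^\ell1_{\{|v|t\le C'K\}}\mid\mathcal F]\le Cm^{\ell+1}/t.\tag{23}$$

### The value of the self-regulation

By (16) and exchangeability, $\mathbb E_G(\xi_1(t)/t-x_1^*)^2\le Ct^{-7/4}$. For $v\ge0$, Lemma 1(i) gives

$$|b_n\xi_1(t)/t-v|\le\eta v+(C_\eta K+\log t)/t,$$

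and $K/t$ is of order $t^{-7/8}$ by (22). For $v\le0$ we have $x_1^*=0$. Since $\eta$ and $t$ are arbitrary, $x_1^*-v_+/b_n\to0$ in probability as $n\to\infty$.

The variable $v$ is asymptotically independent of $b_n$, with limit law that of $r+\Delta Z$. Let $\tilde b$ be any subsequential limit in law of $b_n$, taken independent of $r$ and $Z$. By [4], $(r+\Delta Z)_+/\tilde b$ has the same law as $(r+\Delta Z)_+/b$. Comparing the first two moments shows that $1/\tilde b$ has mean $1/b$ and zero variance. Hence, in probability,

$$b_n\to b,\qquad x_1^*-v_+/b\to0.\tag{24}$$

### The sharp upper bound

Put $D_1=(x_1-x_1^*)^2+g_1x_1$, evaluated at time $t$. We claim that for $\eta>0$ and $t\ge t_\eta$, w.h.p.,

$$V_1\le\eta tD_1+C_\eta\,t^{-1}K^2\,1_{\{|v|t\le C_\eta K\}}.\tag{25}$$

There are three cases, and (11) is used in each.

- If $v\le0$, then $V_1=x_1$. This is at most $\eta tg_1x_1$ when $|v|t\ge1/\eta$. It is always at most $\eta tx_1^2+1/(4\eta t)$.
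- If $v>0$ and $x_1\ge x_1^*/2$, then $V_1\le(x_1-x_1^*)^2/x_1$. This is at most $\eta tD_1$ when $x_1^*t\ge2/\eta$. It is always at most $|x_1-x_1^*|\le\eta tD_1+1/(4\eta t)$.
- If $v>0$ and $x_1<x_1^*/2$, then $D_1\ge x_1^{*2}/4$. Lemma 1(i), with a smaller $\eta$, gives
$$V_1\le x_1^*\,[\log(x_1^*t)-(y_1+\log t)]\le x_1^*\,[\eta x_1^*t/8+C_\eta K].$$
This is at most $\eta tD_1$ when $x_1^*t\ge8C_\eta K/\eta$. Otherwise it is bounded by a constant times $K^2/t$.

Let $\mathcal V(t)=\limsup_n\mathbb E_GV_1(t)$. By (2), (8) and exchangeability, $\limsup_n\mathbb E_GD_1\le C\,\mathcal V(t/2)/t$. Suppose that $m\le\bar m(t)$ w.h.p., with $\bar m$ deterministic and nondecreasing. Taking $\eta$ small in (25) and using (23), we find for large $t$

$$\mathcal V(t)\le\tfrac18\mathcal V(t/2)+C\bar m(t)^3/t^2.$$

Iteration gives $\mathcal V(t)\le C\bar m(t)^3/t^2$.

We use this twice. With $\bar m=Ct^{1/8}$ it gives $\mathcal V(t)\le Ct^{-13/8}$. Apply this to the system without type 1. Self-averaging at dyadic times, the monotonicity of $V$, and (8) show that w.h.p.

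$$|x^\circ(s)-x^{\circ*}|\le C\sqrt n\,(1+s)^{-21/16}\qquad\text{for all }s\le t.\tag{26}$$

The right side is integrable, so we may now take $\bar m$ constant. Therefore

$$\mathcal V(t)\le Ct^{-2},\qquad\limsup_n\mathbb E_GD_1\le Ct^{-3}.\tag{27}$$

### The exact constants

From now on we work on the event (26), and limits are taken in the order $n\to\infty$, $t\to\infty$. Condition on $|v|t\le M$. By (22), $K$ is bounded in probability. By (18) and (26), the oscillation of $h$ on $[\sqrt t,t]$ is $O(t^{-5/32})$ in probability. Lemma 1(iii) and (24) now prove (7).

Consider the window $\mathcal W=\{|v|t\le M,\ K\le M\}$. On it the variables $tV_1$, $t^2g_1x_1$ and $tx_11_{\{v\le0\}}$ are bounded, by Lemma 1(iii). By (7) and (24), they approach $1/b$ times the bounded functions

$$\frac{|w|}{e^{|w|}-1}+w_+\log(1-e^{-|w|}),\qquad\frac{w^2\,1_{\{w<0\}}}{e^{|w|}-1},\qquad\frac{|w|\,1_{\{w<0\}}}{e^{|w|}-1}.$$

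Expanding in powers of $e^{-|w|}$, their integrals over the line are $\pi^2/3-\zeta(3)$, $2\zeta(3)$ and $\pi^2/6$. On $[-M,M]$ the density of $w=vt$ is $[\rho+o(1)]/t$. The restriction $K\le M$ removes probability at most $C/(Mt)$, by (22).

It remains to bound the contributions from outside $\mathcal W$. There the indicator in (25) forces $K\ge M/C_\eta$. So (23) with $\ell=3$, together with (27), gives

$$\limsup_n\,t^2\,\mathbb E_G[V_1;\mathcal W^c]\le C\eta+C_\eta/M.$$

This also covers $x_11_{\{v\le0\}}\le V_1$.

For the remaining quantity, Lemma 1(ii) gives $t^2g_1x_1\le|w|e^{CK-|w|/2}$. Since $m$ is bounded, (22) gives $\mathbb E[e^{\nu K}\mid\mathcal F,v]\le C_\nu e^{C_\nu|v|}$ for every $\nu>0$. This growth is absorbed by the Gaussian density of $v$. Hence

$$\limsup_n\,t^3\,\mathbb E_G[g_1x_1;\mathcal W^c]\le C\int_M^\infty we^{-w/2}dw+C/M.$$

Let $M\to\infty$ and then $\eta\to0$. With self-averaging, we obtain the third limit in (6), and

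$$t^2V(t)/n\rightsquigarrow[\pi^2/3-\zeta(3)]\,\kappa,\qquad t^3g\cdot x(t)/n\rightsquigarrow2\zeta(3)\,\kappa.\tag{28}$$

For $\mu>1$, integrate (8) over $[t,\mu t]$. Since $g\cdot x/n$ is bounded on $G$, Fatou's lemma allows us to integrate the second limit in (28). The terms in $\zeta(3)$ cancel:

$$\frac{t^2}n\int_t^{\mu t}\varepsilon=\frac{t^2}{2n}\Big[V(t)-V(\mu t)+\int_t^{\mu t}g\cdot x\Big]\rightsquigarrow\frac{\pi^2}6\,\kappa\,(1-\mu^{-2}).$$

As $\varepsilon$ is nonincreasing, its integral over $[t,\mu t]$ lies between $(\mu-1)t\,\varepsilon(\mu t)$ and $(\mu-1)t\,\varepsilon(t)$. Letting $\mu\downarrow1$ gives the first limit in (6). The second follows from (2) and (28). ∎

## V) Conclusions

In a large community the invasion rates $v_i$ have a positive density at zero. At time $t$, a fraction of order $1/t$ of the types is therefore still critical. Each of them has abundance of order $1/t$ and contributes an amount of order $t^{-2}$ to the fitness deficit, which gives the exponent 3. The proof shows that the interactions enter this picture only through two numbers, $\rho$ and $b$. The exponents, the ratios of the amplitudes in (6) and the shape of the function in (7) do not depend on $\sigma$, on the growth rates or on the initial state.

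For the dynamics (1), this establishes the power laws and the vanishing Lyapunov exponent anticipated in [1], on a whole range of fixed parameters. The cutoff time is set by the number of types.

Both theorems concern deterministic dynamics with symmetric, positive definite competition. The exact law is proved for Gaussian interactions, with $n\to\infty$ taken first. We have not shown that it holds up to times of order $n$, where Theorem 1 gives only the lower bound. Asymmetric interactions and the range $\sigma\ge1/2$ are not treated.
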